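\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\dt}{\Delta t}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\begin{document}

\title{Convergence of multi-level leap-frog local time-stepping for the wave equation under the optimal CFL condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Local time-stepping (LTS) is meant to let each part of a locally refined mesh advance with its own stable time-step. For the leap-frog (LF) based method of Diaz and Grote, however, convergence is known only for two levels, and only if the global step is restricted by the smallest element or the method is damped and the step reduced. We prove optimal $L^2$-convergence of the original, undamped method with mass-lumped finite elements, for any number of levels and up to the exact LF stability limit on each level. The constants depend neither on the number of levels nor on the step ratios. It suffices to enlarge each fine region by a number of element layers that is logarithmic in the number of time-steps, and an example shows that this logarithm is necessary. For the damped two-level method, a fixed number of layers gives the exact coarse CFL limit. We also obtain optimal $H^1$-estimates after an explicit post-processing if the initial acceleration vanishes in the fine region.
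\end{abstract}

\noindent\textbf{AMS-Classification}: 65M12, 65M15, 65M60, 65L20

\section{Introduction}

Mass-lumped finite elements (FE) in space and the leap-frog (LF) method in time are a standard choice for simulating waves, because the resulting scheme is explicit and conserves a discrete energy. On locally refined meshes it loses its efficiency, as the CFL condition ties the time-step in the whole domain to the smallest element.

One remedy is to treat the small elements implicitly \cite{HS16}. Another is to couple subdomains with different time-steps through a linear system on their interface \cite{CFJ03,CI21}. The local time-stepping (LTS) method of Diaz and Grote \cite{DG09}, extended to source terms in \cite{GM10}, needs no linear systems: it takes $p$ LF steps of size $\dt/p$ in a ``fine'' region for each step of size $\dt$ elsewhere. Applied recursively it becomes the multi-level method of \cite{DG15}, which has been used in large-scale computations \cite{RGPS17}. The experiments in \cite{DG09} indicate that the full coarse time-step can be used once the fine region overlaps the coarse mesh by one or two elements.

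Grote, Mehlin and Sauter \cite{GMS18} expressed the two-level method through Chebyshev polynomials and proved an $L^2$-error bound of order $h^{m+1}+\dt^2$ for elements of degree $m$. Their CFL condition has the form $\dt\le Ch_{\min}$, so it excludes the time-steps for which LTS was designed. For larger steps the method can indeed be unstable. Grote, Michel and Sauter \cite{GMS21,GMS24} and, independently, Carle and Hochbruck \cite{CH22,CH24} therefore modified it, using the damped Chebyshev polynomials of \cite{CHS20} with a parameter $\nu>0$; see \cite{HS25} for first-order systems. They proved optimal $L^2$-convergence under a CFL condition independent of $p$. The step admitted by these results is a fraction of the coarse LF limit, and the estimates degenerate as $\nu\to0$. In the $H^1$-norm, half an order can be lost at the coarse/fine interface \cite{CI21}, and a weighted transition was proposed in \cite{GMS24} to restore it.

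To our knowledge, no convergence result is available for the undamped method under a coarse-mesh CFL condition, for either variant at the full coarse LF limit, or for more than two levels. The difficulty is that the Chebyshev polynomial touches both ends of the LF stability interval. At these resonances there is no margin to absorb the coupling between the two regions.

Here we close these gaps by analyzing the overlap. Resonances occur only at frequencies that the coarse mesh cannot carry, so resonant modes decay exponentially across an overlap of coarse elements. Our main result, Theorem~\ref{thm:main}, gives the rate $h^{m+1}+\dt^2$ for the undamped method under the exact LF condition on each level, uniformly in the number of levels and in the step ratios. For two levels and $N$ global steps it requires $3+\log_2N$ layers of overlap, whereas with $\frac1{16}\log_2N$ layers the method can diverge for a $C^\infty$ solution (Theorem~\ref{thm:sharp}). For the damped method with the customary value $\nu=0.01$, five layers give the full coarse LF limit for all $h$, $p$ and $N$ (Theorem~\ref{thm:damped}). In two respects our results are more restrictive than \cite{GMS18}: we assume mass lumping, as in \cite{GMS21,GMS24}, and our bound grows quadratically rather than linearly with the final time.

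Several tools are borrowed. The idea of factoring the consistency error through the perturbed operator comes from \cite{GMS18,GMS21}. Our comparison of matrix moments is modeled on Gauss quadrature bounds \cite{GoMe10}, and decay estimates by polynomial approximation go back to \cite{DMS84}. Exponential decay across overlaps has also been used to localize implicit schemes \cite{GaMa24,BM26}.

The paper is organized as follows. Section~\ref{sec:disc} introduces the discretization, the CFL condition and the overlap condition. In Section~\ref{sec:ana} we estimate the perturbed operator, first for one level and then for the whole hierarchy, and derive stability and error bounds. Section~\ref{sec:sharp} shows that the overlap is necessary. The scalar polynomial inequalities are proved in the Appendix.

\section{Galerkin Discretization with Multi-Level Local Time-Stepping}\label{sec:disc}

\subsection{The Wave Equation}

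Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded Lipschitz polytope, and let $V\subset H^1(\Omega)$ consist of the functions that vanish on the Dirichlet part of the boundary. We assume that
\[
a(u,v)=\int_\Omega c^2\,\nabla u\cdot\nabla v+c_0\,uv,\qquad c,c_0\in L^\infty(\Omega),
\]
is coercive on $V$. Given $u_0$, $v_0$ and $f$, we seek $u:[0,T]\to V$ with
\begin{equation}\label{wave}
(\ddot u,v)_{L^2}+a(u,v)=(f,v)_{L^2}\quad\forall v\in V,\qquad u(0)=u_0,\quad\dot u(0)=v_0 .
\end{equation}

\subsection{Galerkin Finite Element Discretization}

Let $S\subset V$ be an FE space of order $m\ge1$ on a conforming mesh with maximal element diameter $h$. The mesh need not be quasi-uniform. Let $x_i$, $i\in\Sigma$, be the nodes and $b_i$ the Lagrange basis, where $b_i$ is supported in the elements containing $x_i$. The nodal interpolant is $I_Sg=\sum_ig(x_i)b_i$. We equip $S$ with the lumped scalar product
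\[
(u,v):=\sum_{i\in\Sigma}d_i\,u(x_i)v(x_i),\qquad d_i>0 .
\]
Norms without subscript, adjoints and operator inequalities always refer to this scalar product. We define $A:S\to S$ by $(Au,v)=a(u,v)$ for all $u,v\in S$.

On the spatial discretization we make the usual assumptions, with constants independent of the mesh. The norm $\|\cdot\|$ is equivalent to the $L^2$-norm on $S$, and $\|I_Sg\|\le C\|g\|_{H^{m+1}}$. If $\varphi\in V\cap H^{m+1}(\Omega)$ and $g\in H^{m+1}(\Omega)$ satisfy $a(\varphi,v)=(g,v)_{L^2}$ for all $v\in V$, then for $j=0,1$
\begin{equation}\label{ell}
\|\varphi-I_S\varphi\|_{H^j}+\|\varphi-A^{-1}I_Sg\|_{H^j}\le Ch^{m+1-j}\big(\|\varphi\|_{H^{m+1}}+\|g\|_{H^{m+1}}\big).
\end{equation}
This is the classical elliptic estimate with numerical quadrature. It holds for standard mass-lumped elements on shape-regular meshes if the elliptic problem is $H^2$-regular; see \cite[Sect.~4.1]{Cia78} and \cite[Sect.~4]{GMV18}. We use \eqref{ell} only in Theorem~\ref{thm:main}, to convert our estimates into powers of $h$.

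Two nodes are \emph{neighbors} if they lie in a common element. For $\cN\subset\Sigma$, let $\cN^{+k}$ be the set of nodes at distance at most $k$ from $\cN$ in the resulting graph. The \emph{restriction to $\cN$} is the orthogonal projection $v\mapsto\sum_{i\in\cN}v(x_i)b_i$.

\subsection{Discrete LTS-Galerkin FE Formulation}

Let $N\ge4$, $J\ge1$ and $p_1,\dots,p_J\ge2$ be integers, and set
\[
\dt_0=\dt=T/N,\qquad\dt_\ell=\dt_{\ell-1}/p_\ell,\qquad N_\ell=T/\dt_\ell,\qquad t_n=n\dt .
\]
The step $\dt_\ell$ is used on a set of nodes $\cN_\ell$, where $\cN_1\supset\dots\supset\cN_J\supset\cN_{J+1}:=\emptyset$. We write $P_\ell$ and $P_\ell^+$ for the restrictions to $\cN_\ell$ and $\cN_\ell^{+1}$.

\begin{algorithm}[Local time-steps]\label{alg}
Let $\Phi_J=I$. For $1\le\ell\le J$ and $g\in S$, compute $\Phi_{\ell-1}g$ as follows.
\begin{enumerate}
\item Set $y_0=0$ and $y_1=\frac12\dt_\ell^2\,\Phi_\ell g$.
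\item For $k=1,\dots,p_\ell-1$, set $y_{k+1}=2y_k-y_{k-1}+\dt_\ell^2\,\Phi_\ell(g-AP_\ell y_k)$.
\item Return $\Phi_{\ell-1}g=2y_{p_\ell}/\dt_{\ell-1}^2$.
\end{enumerate}
\end{algorithm}

With $\Phi:=\Phi_0$, $f_S=I_Sf$, $f^n=f_S(t_n)$, $u^0=I_Su_0$ and $v^0=I_Sv_0$, the LTS-LF scheme reads
\begin{equation}\label{scheme}
\begin{aligned}
u^1&=u^0+\dt\,v^0+\tfrac12\dt^2\,\Phi(f^0-Au^0),\\
u^{n+1}&=2u^n-u^{n-1}+\dt^2\,\Phi(f^n-Au^n),\qquad1\le n<N.
\end{aligned}
\end{equation}
For $f=0$ this is the second-order method of \cite{DG09} if $J=1$ and of \cite{DG15} if $J>1$, written in terms of increments. For $J=1$, the local iterates of \cite{GMS18} are $u^n+y_k$. Sampling $f$ at the local time-steps as well is covered by Remark~\ref{rem:source}.

Let $T_k$ and $U_k$ be the Chebyshev polynomials of the first and second kind, with $U_{-1}=0$. We define polynomials $\Psi_p$, $\phi_p$, $\chi_p$ by
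\begin{equation}\label{polys}
\Psi_p(x)=2-2T_p\Big(1-\frac{x}{2p^2}\Big)=x\,\phi_p(x),\qquad\phi_p(x)=1-x\,\chi_p(x).
\end{equation}
The polynomials $\pi_k(x)=(1-T_k(1-x/2))/x$ satisfy $\pi_0=0$, $\pi_1=\frac12$ and $\pi_{k+1}=(2-x)\pi_k-\pi_{k-1}+1$. With $E_\ell:=\Phi_\ell A$, it follows that $y_k=\dt_\ell^2\,\pi_k(\dt_\ell^2E_\ell P_\ell)\Phi_\ell g$. Hence
\begin{equation}\label{rec}
\Phi_{\ell-1}=F_\ell\Phi_\ell,\qquad E_{\ell-1}=F_\ell E_\ell,\qquad F_\ell:=\phi_{p_\ell}(\dt_{\ell-1}^2E_\ell P_\ell).
\end{equation}
Thus \eqref{scheme} is the LF method for the perturbed operator $E:=E_0=\Phi A$.

We impose two conditions. Let $\cF_\ell\subset\Sigma$, $1\le\ell\le J$, be the nodes that require a step smaller than $\dt_{\ell-1}$, and let $\cF_{J+1}=\emptyset$. Precisely, we assume the \emph{CFL condition}
\begin{equation}\label{CFL}
\dt_\ell^2\,a(v,v)\le4\|v\|^2\quad\text{for all $v\in S$ that vanish on $\cF_{\ell+1}$},\qquad0\le\ell\le J.
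\end{equation}
The sets $\cN_J,\dots,\cN_1$ are then chosen to satisfy the \emph{overlap condition}
\begin{equation}\label{overlap}
\big(\cF_\ell\cup\cN_{\ell+1}^{+1}\big)^{+L_\ell}\subset\cN_\ell\quad\text{with an integer }L_\ell\ge3+\log_2N_{\ell-1},\qquad1\le\ell\le J.
\end{equation}

\begin{remark}
Condition \eqref{CFL} is the stability limit of the standard LF method with step $\dt_\ell$ outside $\cF_{\ell+1}$. The constant $4$ cannot be increased, since \eqref{scheme} is the standard LF method when all sets are empty. Condition \eqref{overlap} is a rule for choosing the $\cN_\ell$ and can be met on any mesh. For $J=1$ it adds a strip of width $O(h\log N)$ to the fine region. Under a global CFL condition, as in \cite{GMS18}, we may take $\cF_1=\emptyset$, and \eqref{overlap} is void.
\end{remark}

For the $H^1$-estimate we use the post-processed solution
\begin{equation}\label{post}
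\hat u^n:=u^n+Z_0(f^n-Au^n),\qquad Z_\ell:=A^{-1}(I-\Phi_\ell).
\end{equation}
No linear system has to be solved here. Summing Step 2 twice gives $2y_p=\dt_\ell^2\sum_{|k|<p}(p-|k|)\Phi_\ell(g-AP_\ell y_{|k|})$ with $p=p_\ell$. Therefore $Z_J=0$ and
\[
Z_{\ell-1}g=\sum_{|k|<p}\frac{p-|k|}{p^2}\Big(P_\ell y_{|k|}+Z_\ell(g-AP_\ell y_{|k|})\Big),
\]
so $\hat u^n$ is obtained by averaging iterates that Algorithm~\ref{alg} computes anyway.

\section{Stability and Convergence Analysis}\label{sec:ana}

\subsection{Estimates of the Perturbed Operator}

We first study a single step of the recursion \eqref{rec}. Let $X$ be self-adjoint on $S$, let $L\ge5$, and let $\cC,\cN\subset\Sigma$ satisfy $\cC^{+L}\subset\cN$. Denote by $P$ and $R$ the restrictions to $\cN$ and $\Sigma\setminus\cC$, and set $Q=I-P$. We assume
\begin{equation}\label{H}
\begin{gathered}
0\le RXR\le4,\\
(Xb_i,b_j)=0\quad\text{unless $i,j$ are neighbors or both lie in $\cC$}.
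\end{gathered}
\end{equation}
Fix $p\ge2$ and drop the index $p$ in \eqref{polys}. Let $Y=PXP$, $B=PXQ$ and $D=QXQ$ be the blocks of $X$ with respect to $S=PS\oplus QS$. Then
\begin{equation}\label{blocks}
\begin{gathered}
F:=\phi(XP)=I-XP\chi(Y)P,\\
X_p:=FX=X-XP\chi(Y)PX=\begin{pmatrix}\Psi(Y)&\phi(Y)B\\B^*\phi(Y)&D-B^*\chi(Y)B\end{pmatrix}.
\end{gathered}
\end{equation}
If $\Psi(Y)-\mu$ is invertible, its Schur complement in $X_p-\mu$ equals
\begin{equation}\label{schur}
D-\mu+B^*s_\mu(Y)B,\qquad s_\mu:=\frac{\phi^2}{\mu-\Psi}-\chi=\frac{\phi-\mu\chi}{\mu-\Psi}.
\end{equation}
The first lemma says that the low moments of $Y$, seen from outside $\cN$, do not involve $\cC$.

\begin{lemma}\label{lem:moments}
Assume \eqref{H}. Then
\begin{equation}\label{decay}
\|B\|\le2\qquad\text{and}\qquad\|T_{L-1}(Y/2-I)B\|\le2 .
\end{equation}
Moreover, let $\mu>4$ and $\Psi<\mu$ on the spectrum of $Y$. Suppose that a polynomial $q$ of degree at most $2L-1$ satisfies $q\ge s_\mu$ on the spectrum of $Y$ and $q(x)\le(\mu-x)^{-1}$ on $[0,4]$. Then $X_p\le\mu$.
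\end{lemma}

\begin{proof}
Nodes outside $\cN$ have distance at least $L+1$ from $\cC$. By \eqref{H}, $Y^kBv$ is therefore supported on nodes at distance at least $L-k$ from $\cC$, for $0\le k\le L-1$. With $\tilde Y=RYR$, this gives $Y^kB=RY^kB=\tilde Y^kB$ for these $k$, and consequently
\[
B^*Y^kB=B^*\tilde Y^kB,\qquad0\le k\le2L-1 .
\]
The blocks of $RXR$ are $\tilde Y$, $B$ and $D$. Hence $0\le\tilde Y\le4$ and $\|B\|=\|P(RXR-2)Q\|\le2$. Since $T_{L-1}(Y/2-I)B=T_{L-1}(\tilde Y/2-I)B$, we obtain \eqref{decay}. Finally,
\[
B^*s_\mu(Y)B\le B^*q(Y)B=B^*q(\tilde Y)B\le B^*(\mu-\tilde Y)^{-1}B\le\mu-D ,
\]
where the last inequality is the Schur complement criterion for $RXR<\mu$. Thus \eqref{schur} is negative semi-definite. As $\Psi(Y)<\mu$, we conclude that $X_p\le\mu$.
\end{proof}

The spectrum of $X_p$ may leave $[0,4]$ slightly, and $X_p$ is the input for the next coarser level. We therefore allow a tolerance $\eta$ and assume
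\begin{equation}\label{tol}
-\eta\le X\le4p^2+\eta,\qquad16^{3-L}\le\eta\le\tfrac1{256}.
\end{equation}
The spectrum of $Y$ then lies in $I_\eta:=[-\eta,4p^2+\eta]$. By Lemma~\ref{lem:A2} in the Appendix, the following bounds hold on $I_\eta$:
\begin{equation}\label{scalar}
\begin{gathered}
-2\eta\le\Psi\le4+2\eta,\qquad-\eta\le\phi\le1+\eta,\qquad0\le\chi\le\tfrac1{11},\\
\phi\ge\tfrac4{11},\ \ \chi\ge\tfrac1{16}\ \text{ for }x\le7,\qquad-\tfrac27\eta\le\phi\le\tfrac35\ \text{ for }x\ge7 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:spec}
Assume \eqref{H} and \eqref{tol}. Then $X_p\le X$ and $-4\eta\le X_p\le4+4\eta$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{blocks} and $\chi\ge0$. The upper bound follows from Lemma~\ref{lem:moments} with $\mu=4+4\eta$ and the polynomial $q$ of Lemma~\ref{lem:A3}.

For the lower bound, note that $\Psi(Y)+4\eta>0$. It therefore suffices to show that \eqref{schur} is positive semi-definite for $\mu=-4\eta$. From $X+2\eta>0$ we get $D+2\eta\ge B^*(Y+2\eta)^{-1}B$. Hence \eqref{schur} is bounded below by $2\eta+B^*g(Y)B$, where
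\[
g(x):=\frac1{x+2\eta}+s_{-4\eta}(x)=\frac{2\eta\,(\phi-4\eta\chi)}{(x+2\eta)(\Psi+4\eta)} .
\]
By \eqref{scalar}, $g\ge0$ for $x\le7$. For $x>7$ the numerator is at least $-2\eta^2$ and the denominator is at least $14\eta$. Thus $g\ge-\eta/7$ on $I_\eta$, and $\|B\|\le2$ gives $2\eta+B^*g(Y)B>0$.
\end{proof}

The next lemma controls the consistency error $I-F$. It cannot be factored through $X_p$ entirely, because $\phi$ has zeros. At high frequencies we factor it through $X$ instead, up to an exponentially small remainder.

\begin{lemma}\label{lem:split}
Assume \eqref{H} and \eqref{tol}, and let $\Pi$ be the restriction to $\cN^{+1}\setminus\cN$. Then
\begin{equation}\label{Fbound}
\|Fv\|^2\le(1+2\eta)\|v\|^2+\|\Pi v\|^2\qquad\forall v\in S .
\end{equation}
Moreover, $I-F=X_pG+WX+K$ with $G=GP$, $\|G\|\le\frac14$, $\|W\|\le\frac18$ and $\|K\|\le\sqrt\eta/32$.
\end{lemma}

\begin{proof}
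\textbf{a) Continuity.} Let $w=\chi(Y)Pv$. Then $PFv=\phi(Y)Pv$ and $QFv=Qv-B^*w$. By \eqref{H} we have $B^*w=\Pi B^*w$, so that
\[
\|QFv\|^2\le\|Qv\|^2+\|\Pi v\|^2+2\|B^*w\|^2 .
\]
The Cauchy--Schwarz inequality for the form $((X+\eta)\cdot,\cdot)$ and the bound $D\le4$ give $\|B^*w\|^2\le(4+\eta)((Y+\eta)w,w)$. Now \eqref{Fbound} follows, because on $I_\eta$
\[
\phi^2+2(4+\eta)(x+\eta)\chi^2\le\phi^2+(x+\eta)\chi=1+\phi(\phi-1)+\eta\chi\le1+2\eta .
\]

\textbf{b) Splitting.} Write $P=P_{\rm lo}+P_{\rm hi}$ with the spectral projections of $Y$ for $x\le7$ and $x>7$, and set
\[
G=(\chi/\phi)(Y)P_{\rm lo},\qquad W=XP\,(\chi/x)(Y)P_{\rm hi},\qquad K=-WB .
\]
Since $X_pP=XP\phi(Y)P$ and $PXP=PX-B$, we have
\[
XP\chi(Y)P_{\rm lo}=X_pG,\qquad XP\chi(Y)P_{\rm hi}=WPXP=WX+K .
\]
The left-hand sides add up to $I-F$. From \eqref{scalar} and $XP=(Y+B^*)P$ we get $\|G\|\le\frac14$ and $\|W\|\le\frac1{11}+\frac2{77}\le\frac18$. For $x>7$ we have $T_{L-1}(x/2-1)\ge T_{L-1}(5/2)\ge\frac12\,4^{L-1}$. Hence \eqref{decay} yields $\|P_{\rm hi}B\|\le4^{2-L}\le\sqrt\eta/4$, which gives the bound for $K=-WP_{\rm hi}B$.
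\end{proof}

We now combine the levels.

\begin{theorem}\label{thm:op}
Let \eqref{CFL} and \eqref{overlap} hold. Then $E=\Phi A$ satisfies
\begin{equation}\label{S1}
E=E^*\le A,\qquad-N^{-2}\le\dt^2E\le4+N^{-2}.
\end{equation}
Moreover, there are operators $G=GP_1$, $W$ and $K$ such that, with $C_0=6$,
\begin{equation}\label{S2}
\begin{gathered}
I-\Phi=EG+WA+K,\\
\|G\|,\|W\|\le C_0\dt^2,\qquad\|K\|\le C_0N^{-2},\qquad\|WA\|\le C_0 .
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
\textbf{a) Spectrum.} We show by induction over $\ell=J,\dots,0$ that
\[
\begin{gathered}
E_\ell=E_\ell^*\le A,\qquad E_\ell-A=P^+_{\ell+1}(E_\ell-A)P^+_{\ell+1},\\
-4N_\ell^{-4}\le\dt_\ell^2E_\ell\le4+4N_\ell^{-4}.
\end{gathered}
\]
For $E_J=A$ this follows from \eqref{CFL}. Suppose it holds for some $\ell\ge1$, and set
\[
X=\dt_{\ell-1}^2E_\ell,\quad\cC=\cF_\ell\cup\cN_{\ell+1}^{+1},\quad\cN=\cN_\ell,\quad L=L_\ell,\quad p=p_\ell,\quad\eta=N_{\ell-1}^{-4}.
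\]
As $E_\ell-A$ couples only nodes of $\cC$, we have $RXR=\dt_{\ell-1}^2RAR$, and \eqref{H} follows from \eqref{CFL}. Condition \eqref{tol} follows from $4p^2N_\ell^{-4}=4p^{-2}\eta\le\eta$, from \eqref{overlap} and from $N\ge4$. Since $X_p=\dt_{\ell-1}^2E_{\ell-1}$, Lemma~\ref{lem:spec} gives the operator inequalities for $\ell-1$. The range of $XP_\ell$ lies in $P_\ell^+S$, so \eqref{blocks} gives self-adjointness and the support property. For $\ell=0$ we obtain \eqref{S1}.

\textbf{b) Products.} We claim that $\|F_i\cdots F_j\|\le2$ for $1\le i\le j\le J$. The projections $\Pi_\ell=P_\ell^+-P_\ell$ are mutually orthogonal. For $k>\ell$, the range of $I-F_k$ lies in $P_k^+S\subset P_\ell S$, so $\Pi_\ell F_k=\Pi_\ell$. Repeated use of \eqref{Fbound} therefore gives
\[
\|F_i\cdots F_jv\|^2\le\prod_{\ell=i}^j\big(1+2N_{\ell-1}^{-4}\big)\Big(\|v\|^2+\sum_{\ell=i}^j\|\Pi_\ell v\|^2\Big)\le4\|v\|^2 ,
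\]
because $N_\ell\ge4\cdot2^\ell$. In particular, $\|\Phi_\ell\|\le2$ for all $\ell$.

\textbf{c) Splitting.} Let $G_\ell$, $W_\ell$, $K_\ell$ be the operators of Lemma~\ref{lem:split} on level $\ell$. We insert them into $I-\Phi=\sum_{\ell=1}^JF_1\cdots F_{\ell-1}(I-F_\ell)$ and use $F_1\cdots F_{\ell-1}E_{\ell-1}=E$ and $E_\ell=\Phi_\ell A$. This gives the identity in \eqref{S2} with
\[
\begin{gathered}
G=\sum_\ell\dt_{\ell-1}^2G_\ell,\qquad W=\sum_\ell\dt_{\ell-1}^2F_1\cdots F_{\ell-1}W_\ell\Phi_\ell,\\
K=\sum_\ell F_1\cdots F_{\ell-1}K_\ell .
\end{gathered}
\]
Since $\sum_\ell\dt_{\ell-1}^2\le\frac43\dt^2$, we have $\|G\|\le\frac13\dt^2$, $\|W\|\le\frac23\dt^2$ and $\|K\|\le N^{-2}$. Finally, $\|WA\|=\|I-\Phi-EG-K\|\le6$.
\end{proof}

\subsection{Error Equation and Estimates}

From here on we use only \eqref{S1} and \eqref{S2}. We write $\|\cdot\|_\infty$ for the essential supremum of $\|\cdot\|$ over $[0,T]$. Assume $f_S\in W^{2,\infty}(0,T;S)$, and let $z\in W^{4,\infty}(0,T;S)$ be any comparison function with $z(0)=u^0$ and $\dot z(0)=v^0$. We set
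\[
w=A^{-1}(f_S-\ddot z),\qquad\rho=w-z,\qquad\sigma=\rho-G\ddot z,\qquad\zeta=(WA+K)\ddot z .
\]
Since $z+\sigma=w-G\ddot z$, the identity in \eqref{S2} gives
\begin{equation}\label{defect}
\Phi f_S-E(z+\sigma)=(\Phi+EG)\ddot z=\ddot z-\zeta .
\end{equation}
Let $M=I-\frac12\dt^2E$, and let $\partial^2_{\dt}$ be the centered second difference quotient. By \eqref{scheme} and \eqref{defect}, the error $e^n:=u^n-(z+\sigma)(t_n)$ satisfies
\begin{equation}\label{erreq}
e^1=Me^0+\dt\,\xi,\qquad e^{n+1}=2Me^n-e^{n-1}+\dt^2r^n\quad(1\le n<N),
\end{equation}
where $e^0=-\sigma(0)$ and
\begin{align*}
r^n&=\big(\ddot z-\partial^2_{\dt}z-\partial^2_{\dt}\sigma-\zeta\big)(t_n),\\
\xi&=\dot z(0)+\tfrac{\dt}2\ddot z(0)-\frac{z(t_1)-z(0)}{\dt}-\frac{\sigma(t_1)-\sigma(0)}{\dt}-\tfrac{\dt}2\zeta(0).
\end{align*}

\subsubsection{Stability}

\begin{theorem}[Stability]\label{thm:stab}
Assume \eqref{S1}. For arbitrary $e^0$, $\xi$ and $r^k$, the solution of \eqref{erreq} and its means $\bar e^{\,n}=\frac12(e^n+e^{n+1})$ satisfy
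\begin{align}
\|e^n\|&\le2\|e^0\|+2T\|\xi\|+T^2\max_k\|r^k\|,&&0\le n\le N,\label{stab0}\\
\big\||E|^{1/2}\bar e^{\,n}\big\|&\le2\big\||E|^{1/2}e^0\big\|+2\|\xi\|+2T\max_k\|r^k\|,&&0\le n<N.\label{stab1}
\end{align}
\end{theorem}

\begin{proof}
The solution of \eqref{erreq} is
\[
e^n=T_n(M)e^0+\dt\,U_{n-1}(M)\xi+\dt^2\sum_{k=1}^{n-1}U_{n-1-k}(M)r^k .
\]
By \eqref{S1}, $M$ is self-adjoint with $\|M\|\le1+\frac12N^{-2}\le\cosh(1/N)$. Hence, for $n\le N$,
\[
\|T_n(M)\|\le\cosh1\le2,\qquad\|U_{n-1}(M)\|\le\frac{\sinh(n/N)}{\sinh(1/N)}\le2n ,
\]
which proves \eqref{stab0}. Next we use $\dt^2E=2(I-M)$ and the identity $(1-x)(U_k+U_{k-1})^2=1-T_{2k+1}$. For $k<N$ they give
\[
\big\|\tfrac{\dt}2|E|^{1/2}(U_k+U_{k-1})(M)\big\|^2\le\tfrac12(1+\cosh2)\le4 .
\]
Averaging the formulas for $e^n$ and $e^{n+1}$ now yields \eqref{stab1}.
\end{proof}

\subsubsection{Error Estimates}

We first bound the distance to the comparison function in terms of
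\[
\cE:=\sum_{k=0}^2T^k\Big(\|\partial_t^k\rho\|_\infty+\dt^2\|\partial_t^{k+2}z\|_\infty\Big)+T^2\dt^2\|\ddot f_S\|_\infty .
\]

\begin{theorem}\label{thm:disc}
Assume \eqref{S1} and \eqref{S2}. Then
\begin{equation}\label{disc0}
\max_{0\le n\le N}\|u^n-z(t_n)\|\le C\,\cE ,
\end{equation}
where $C$ depends only on $C_0$. If in addition $P_1\ddot z(0)=0$, then for $0\le n<N$
\begin{equation}\label{disc1}
\big\|A^{1/2}\big(\hat u^n+\hat u^{n+1}-w(t_n)-w(t_{n+1})\big)\big\|\le C_T\big(\|A^{1/2}\rho(0)\|+\cE\big),
\end{equation}
where $C_T$ depends only on $C_0$, $T$ and a positive lower bound for $A$.
\end{theorem}

\begin{proof}
From $A\ddot z=\ddot f_S-\partial_t^4z-A\ddot\rho$ we obtain
\[
\zeta=W(\ddot f_S-\partial_t^4z)-WA\ddot\rho+K\ddot z .
\]
Since $N^{-2}=\dt^2/T^2$, the bounds in \eqref{S2} give $T^2\|\zeta\|_\infty\le C\cE$. They also give $T^k\|\partial_t^k\sigma\|_\infty\le C\cE$ for $k=0,1,2$. By Taylor's formula,
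\[
\begin{gathered}
\|r^n\|\le\tfrac1{12}\dt^2\|\partial_t^4z\|_\infty+\|\ddot\sigma\|_\infty+\|\zeta\|_\infty,\\
\|\xi\|\le\tfrac16\dt^2\|\partial_t^3z\|_\infty+\|\dot\sigma\|_\infty+\tfrac12\dt\|\zeta\|_\infty .
\end{gathered}
\]
Hence \eqref{stab0} yields $\|e^n\|\le C\cE$, and \eqref{disc0} follows from $u^n-z(t_n)=e^n+\sigma(t_n)$.

By \eqref{post}, $A\hat u^n=f^n-\Phi f^n+Eu^n$. Together with \eqref{defect}, this gives
\[
A\big(\hat u^n-w(t_n)\big)=Ee^n+\zeta(t_n).
\]
It thus remains to bound $A^{-1/2}E\bar e^{\,n}$. By \eqref{S1} we have $0\le E+T^{-2}\le C_TA$. Therefore $\|A^{-1/2}(E+T^{-2})^{1/2}\|\le C_T$ and
\[
\|A^{-1/2}E\bar e^{\,n}\|\le C_T\big(\||E|^{1/2}\bar e^{\,n}\|+\|\bar e^{\,n}\|\big).
\]
If $P_1\ddot z(0)=0$, then $G\ddot z(0)=0$ and $e^0=-\rho(0)$. Since $|E|\le E+2T^{-2}\le C_TA$, estimate \eqref{disc1} follows from \eqref{stab1}.
\end{proof}

If $z$ is the semi-discrete solution, then $\rho=0$ and \eqref{disc0} bounds the time discretization error alone. No spatial regularity enters this bound, so it also applies on meshes graded toward a singularity. The choice $z=I_Su$ leads to our main result.

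\begin{theorem}[Convergence]\label{thm:main}
Let the CFL condition \eqref{CFL} and the overlap condition \eqref{overlap} hold, and let the solution of \eqref{wave} satisfy
\[
\cM(u,f):=\|u\|_{W^{4,\infty}(0,T;H^{m+1}(\Omega))}+\|f\|_{W^{2,\infty}(0,T;H^{m+1}(\Omega))}<\infty .
\]
Then the LTS-LF solution \eqref{scheme} satisfies
\begin{equation}\label{main0}
\max_{0\le n\le N}\|u(t_n)-u^n\|_{L^2(\Omega)}\le C(1+T)^2\big(h^{m+1}+\dt^2\big)\cM(u,f).
\end{equation}
If $\ddot u(0)$ vanishes at the nodes of $\cN_1$, then also
\begin{equation}\label{main1}
\max_{0\le n<N}\Big\|u(t_{n+1/2})-\frac{\hat u^n+\hat u^{n+1}}2\Big\|_{H^1(\Omega)}\le C_T\big(h^m+\dt^2\big)\cM(u,f).
\end{equation}
The constant $C$ depends only on $\Omega$, $a$ and the constants of Section~2.2, and $C_T$ depends in addition on $T$. Both are independent of $h$, $\dt$, the smallest element, the number of levels $J$, the ratios $p_\ell$ and the sets $\cN_\ell$.
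\end{theorem}

\begin{proof}
By Theorem~\ref{thm:op} we may apply Theorem~\ref{thm:disc} with $z=I_Su$, so that $w=A^{-1}I_S(f-\ddot u)$. For $k=0,1,2$, estimate \eqref{ell} with $\varphi=\partial_t^ku$ and $g=\partial_t^k(f-\ddot u)$ gives
\[
\|\partial_t^k(u-z)\|_{H^j}+\|\partial_t^k(u-w)\|_{H^j}\le Ch^{m+1-j}\cM(u,f),\qquad j=0,1 .
\]
Hence $\cE\le C(1+T)^2(h^{m+1}+\dt^2)\cM(u,f)$ and $\|A^{1/2}\rho(0)\|\le Ch^m\cM(u,f)$. Now \eqref{main0} follows from \eqref{disc0} and the triangle inequality. For \eqref{main1} we use \eqref{disc1}, the coercivity of $a$, and
\[
\big\|u(t_{n+1/2})-\tfrac12\big(u(t_n)+u(t_{n+1})\big)\big\|_{H^1}\le\tfrac18\dt^2\cM(u,f).
\]
\end{proof}

\begin{remark}\label{rem:source}
Estimates \eqref{disc0} and \eqref{main0} also hold for the two-level algorithm of \cite{GM10,GMS18}, which samples the source at the local time-steps. For $n\ge1$, that algorithm adds $\dt_1^2g_k$ in Step 2, where
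\[
g_k=\tfrac12P_1\big(f_S(t_n+k\dt_1)-2f^n+f_S(t_n-k\dt_1)\big),\qquad\|g_k\|\le\tfrac12\dt^2\|\ddot f_S\|_\infty .
\]
With $X=\dt^2A$, the resulting change $\tilde y_k$ of $y_k$ satisfies
\[
P\tilde y_k=\dt_1^2\sum_{j=1}^{k-1}U_{k-1-j}\Big(I-\frac{Y}{2p^2}\Big)g_j,\qquad Q\tilde y_p=-\sum_{k=1}^{p-1}\frac{p-k}{p^2}B^*P\tilde y_k .
\]
Since $0\le Y\le4p^2$ and $\|B\|\le2$, both have norm at most $\frac14\dt^4\|\ddot f_S\|_\infty$. Thus $r^n$ changes by at most $\dt^2\|\ddot f_S\|_\infty\le\cE/T^2$.
\end{remark}

\subsection{The Damped Method}

Let $J=1$, $p=p_1$ and $0<\nu\le\frac12$. The damped method of \cite{GMS21,CH22,CH24} replaces $\Psi_p$ by
\begin{equation}\label{damped}
\Psi(x)=2-2\,\frac{T_p(\delta-x/\omega)}{T_p(\delta)},\qquad\delta=1+\frac\nu{p^2},\qquad\omega=\frac{2T_p'(\delta)}{T_p(\delta)} .
\end{equation}
For $\nu=0$ this is $\Psi_p$. We again write $\Psi=x\phi$ and $\phi=1-x\chi$, and consider \eqref{scheme} with $\Phi=\phi(\dt^2AP_1)$. In \eqref{post} we then have $Z_0=\dt^2P_1\chi(\dt^2P_1AP_1)P_1$. With damping, the required overlap no longer depends on $N$.

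\begin{theorem}\label{thm:damped}
Let \eqref{CFL} hold for $\ell=0$, let $(\dt/p)^2A\le4(1-\nu)$, and let $\cF_1^{+L}\subset\cN_1$ with
\[
L\ge\max\{5,\;3+\log_{16}(1/\nu)\}.
\]
Then $0\le\dt^2E\le4$, and the conclusions of Theorem~\ref{thm:main} hold for the damped method, with constants that depend also on $\nu$.
\end{theorem}

\begin{proof}
Let $X=\dt^2A$, $\cC=\cF_1$ and $\cN=\cN_1$. The identities \eqref{blocks}, \eqref{schur} and Lemma~\ref{lem:moments} use only the relations $\Psi=x\phi$ and $\phi=1-x\chi$. With Lemma~\ref{lem:A3} they give $X_p\le\mu$ for every $\mu\in(4,4+\frac1{64}]$, so $\dt^2E\le4$. By Lemma~\ref{lem:A1}, $0\le\phi\le1$ on $[0,4p^2(1-\nu)]$. Hence
\[
E=A^{1/2}\phi\big(\dt^2A^{1/2}P_1A^{1/2}\big)A^{1/2}
\]
satisfies $0\le E\le A$, and \eqref{S1} holds. The same lemma gives $0\le\chi/\phi\le\frac12$ for $x\le7$ and $0\le\chi/\phi=1/\Psi-1/x\le1/\nu$ for $x\ge7$. Thus \eqref{S2} holds with $G=\dt^2(\chi/\phi)(Y)P_1$, $W=K=0$ and $C_0=1/\nu$. The proof of Theorem~\ref{thm:main} now applies unchanged.
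\end{proof}

\section{Necessity of the Overlap}\label{sec:sharp}

We return to the undamped method and show that \eqref{overlap} has the optimal order in $N$. The example also shows that the instability discussed in \cite{GMS21} is not confined to isolated time-steps.

Let $\Omega=(0,1)$, $V=H_0^1(\Omega)$, $a(u,v)=\int_0^1u'v'$, $f=0$ and $v_0=0$. For even $N$ we use lumped linear elements of size $h=1/N$ in $(0,\frac12)$ and of size $h/2$ in $(\frac12,1)$. Let $J=1$, $p_1=2$, $\dt=\gamma h$ and $T=\gamma$. Let $\cF_1$ consist of the nodes in $[\frac12,1)$, and let $\cN_1=\cF_1^{+L}$. Condition \eqref{CFL} holds for all $\gamma\le1$. By Theorem~\ref{thm:main}, the error for smooth solutions is therefore $O(h^2)$ if $L\ge3+\log_2N$.

\begin{theorem}\label{thm:sharp}
Let $1/\sqrt2<\gamma\le1$ and $0\le L=L(N)\le\frac1{16}\log_2N$. Then there is a solution $u\in C^\infty([0,T]\times\overline\Omega)$ of \eqref{wave}, independent of $N$, such that
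\[
\limsup_{N\to\infty}\|u(T)-u^N\|_{L^2(\Omega)}=\infty .
\]
\end{theorem}

\begin{proof}
\textbf{a) An unstable eigenvalue.} Let $N$ be large, $X=\dt^2A$, $P=P_1$ and $Q=I-P$. As $\chi_2=\frac1{16}$, we have $\dt^2E=X-\frac1{16}XPX$, and hence
\begin{equation}\label{ident}
16\big((\dt^2E-4)v,v\big)=16(Xv,Qv)-64\|Qv\|^2-\|P(X-8)v\|^2 .
\end{equation}
Number the nodes from left to right so that $x_0$ is the last node outside $\cN_1$. Then $x_{L+1}=\frac12$, and in terms of nodal values
\[
(Xv)_j=\alpha_j^-(v_j-v_{j-1})+\alpha_j^+(v_j-v_{j+1}).
\]
Here $\gamma^{-2}(\alpha_j^-,\alpha_j^+)$ equals $(1,1)$ for $j\le L$, $(\frac43,\frac83)$ for $j=L+1$, and $(4,4)$ for $j\ge L+2$.

Define a sequence $g$ by $g_j=0$ for $j<0$, $g_0=1$, and $(Xg)_j=8g_j$ for $j\ge0$. Since $\frac12<\gamma^2\le1$, this recurrence gives $|g_j|\le15^j$ for $0\le j\le L+2$. For $j\ge L+2$ it reads $g_{j+1}=(2-2\gamma^{-2})g_j-g_{j-1}$, which has two distinct characteristic roots of modulus one. As $15^L\le N^{1/4}$, there is a constant $C_\gamma\ge1$ with $|g_j|\le\Gamma:=C_\gamma N^{1/4}$ for all $j$.

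Let $n=\lceil4\Gamma^2\rceil=O(N^{1/2})$. Let $\theta_j$ equal $1$ for $j\le1$ and $0$ for $j\ge n+1$, and be linear in between. Then $v_j=\theta_jg_j$ defines a function $v\in S$, and for $j\ge0$
\[
((X-8)v)_j=\alpha_j^-(\theta_j-\theta_{j-1})g_{j-1}+\alpha_j^+(\theta_j-\theta_{j+1})g_{j+1}.
\]
This vanishes unless $1\le j\le n+1$, and its modulus is at most $8\Gamma/n$. The weights satisfy $h/2\le d_j\le h$ and $d_0=h$. Therefore
\[
\begin{gathered}
(Xv,Qv)=8h,\qquad\|Qv\|^2=h,\\
\|P(X-8)v\|^2\le64h\Gamma^2\frac{n+1}{n^2}\le32h,\qquad\|v\|^2\le(n+1)h\Gamma^2\le6h\Gamma^4 .
\end{gathered}
\]
The right-hand side of \eqref{ident} is thus at least $32h$. Hence $\dt^2E$ has an eigenvalue $\mu\ge4+1/(3\Gamma^4)=4+c/N$, where $c>0$ depends only on $\gamma$. It follows that
\[
|T_N(1-\mu/2)|\ge\tfrac12\big(1+\sqrt{c/N}\big)^N\ge\tfrac12e^{c'\sqrt N},\qquad c'>0 .
\]

\textbf{b) Smooth data.} Let $\mathcal X$ be the Banach space of series $u_0=\sum_{k\ge1}c_k\sin(k\pi x)$ with finite norm $\sum_ke^{k^{1/4}}|c_k|$. The corresponding solutions $u=\sum_kc_k\cos(k\pi t)\sin(k\pi x)$ are $C^\infty$, and $u^N=T_N(M)I_Su_0$.

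Let $\psi$ be an eigenvector for $\mu$ with $\|\psi\|=1$, so that $\max|\psi|\le\sqrt{2N}$. All nodes lie on the uniform grid of size $1/(2N)$. The discrete sine transform on this grid provides a sine polynomial $u_0$ of degree less than $2N$ with $I_Su_0=\psi$ and $|c_k|\le2\sqrt{2N}$. Its norm in $\mathcal X$ is at most $CN^{3/2}e^{(2N)^{1/4}}$, whereas $\|u^N\|\ge\frac12e^{c'\sqrt N}$. Hence the norms of the linear maps $\mathcal X\ni u_0\mapsto u^N\in L^2(\Omega)$ tend to infinity. The uniform boundedness principle yields one $u_0\in\mathcal X$ for which $u^N$ is unbounded.
\end{proof}

\appendix

\section{Some Auxiliary Estimates}

We use the classical facts \cite{Riv90} that
\begin{equation}\label{cheb}
T_p^{(k)}(1)=\prod_{j=0}^{k-1}\frac{p^2-j^2}{2j+1},\qquad\max_{|t|\le s}|T_p^{(k)}(t)|=T_p^{(k)}(s)\quad\text{for }s\ge1 .
\end{equation}

\begin{lemma}\label{lem:A1}
Let $p\ge2$ and $0\le\nu\le\frac12$, and let $\Psi$, $\phi$, $\chi$ be given by \eqref{damped}. On $[0,4p^2(1-\nu)]\supset[0,8]$ we have
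\[
0\le\Psi\le4-\nu,\qquad0\le\phi\le1,\qquad0\le\chi\le\tfrac19 .
\]
Moreover, on this interval $\chi\ge\frac1{16}$ for $x\le7$ and $\Psi\ge\nu$ for $x\ge7$.
\end{lemma}

\begin{proof}
Set $t=p^{-2}$, $\varepsilon=p^2(1-\delta^{-2})\le2\nu$ and $r_k=t\,\delta\,T_p^{(k+1)}(\delta)/T_p^{(k)}(\delta)\ge0$ for $k=0,1,2$. Differentiating the Chebyshev equation $k$ times gives
\[
(\delta^2-1)T_p^{(k+2)}(\delta)+(2k+1)\delta\,T_p^{(k+1)}(\delta)=(p^2-k^2)T_p^{(k)}(\delta),
\]
and therefore
\[
\vartheta:=\frac1{r_0}=1+\varepsilon r_1,\qquad r_1=\frac{1-t}{3+\varepsilon r_2},\qquad r_2\le\frac{1-4t}5 .
\]
In particular, $r_2\le r_1\le\frac13$ and $1\le\vartheta\le1+\frac23\nu\le\frac43$. Since $\omega=2p^2/(\vartheta\delta)$, we get $\omega\le2p^2$ and
\[
\omega(1+\delta)\ge4p^2\big(1-\tfrac23\nu\big)\big(1-\tfrac18\nu\big)\ge4p^2(1-\nu).
\]
On our interval the argument $\delta-x/\omega$ thus lies in $[-1,\delta]$, and it lies in $[-1,1]$ if $x\ge1$. As $2/T_p(\delta)\le2/(1+\nu)\le2-\nu$, the bounds for $\Psi$ follow.

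Let $\alpha=\vartheta r_1\le\frac49$ and $\beta=\alpha\vartheta r_2$. By \eqref{cheb},
\[
|\Psi'|\le\Psi'(0)=1,\qquad|\Psi''|\le-\Psi''(0)=\alpha/2,\qquad|\Psi'''|\le\beta/4 .
\]
Hence $0\le\phi\le1$ and $\chi\ge0$, and Taylor's formula gives $\frac\alpha4-\frac{\beta x}{24}\le\chi\le\frac\alpha4\le\frac19$. It remains to show that $12\alpha-14\beta\ge3$. Let $\kappa=\frac{14}5(1-4t)\in[0,\frac{14}5]$. Since $3+\varepsilon r_2\le2+\vartheta$,
\[
12\alpha-14\beta\ge(1-t)\frac{\vartheta\,(12-\kappa\vartheta)}{2+\vartheta}.
\]
The derivative of the right-hand side with respect to $\vartheta$ has the sign of $24-4\kappa\vartheta-\kappa\vartheta^2$, which is positive on $[1,\frac43]$. At $\vartheta=1$ the right-hand side equals $(1-t)(46+56t)/15$. This is concave in $t$ and at least $3$ at $t=0$ and at $t=\frac14$.
\end{proof}

\begin{lemma}\label{lem:A2}
For $\nu=0$ and $0<\eta\le\frac1{256}$, the bounds \eqref{scalar} hold on $I_\eta$.
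\end{lemma}

\begin{proof}
By \eqref{cheb}, $T_p^{(k+1)}(1)\le p^2T_p^{(k)}(1)$. Taylor expansion at $1$ then gives
\[
T_p^{(k)}\Big(1+\frac{\eta}{2p^2}\Big)\le e^{\eta/2}\,T_p^{(k)}(1)\le(1+\eta)T_p^{(k)}(1).
\]
Thus $|\Psi'|\le1+\eta$ and $|\Psi''|\le(1+\eta)/6$ on $I_\eta$. Since $0\le\Psi\le4$ on $[0,4p^2]$, this yields the bounds for $\Psi$, as well as $|\phi|\le1+\eta$ and $|\chi|\le\frac1{11}$. For $x\ge7$, the bounds for $\phi=\Psi/x$ follow, and so does $\chi=(1-\phi)/x\ge0$. For $0\le x\le7$ we have $\chi\ge\frac1{16}$ by Lemma~\ref{lem:A1}. This extends to $x<0$, because by \eqref{cheb} $\chi$ is a polynomial in $-x$ with non-negative coefficients. Finally, $\phi=1-x\chi\ge\frac4{11}$ for $x\le7$.
\end{proof}

\begin{lemma}\label{lem:A3}
Let $L\ge5$, $4<\mu\le4+\frac1{64}$ and
\[
q(x)=\frac{19}{100}+\frac x8+\frac1{100}\,T_{L-1}\Big(\frac x2-1\Big)^2 .
\]
Then $q(x)\le(\mu-x)^{-1}$ on $[0,4]$. Moreover, $\Psi(x)<\mu$ and $s_\mu(x)\le q(x)$ in each of the following cases:
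\begin{enumerate}
\item[(i)] $\nu=0$, $\;16^{3-L}\le\eta\le\frac1{256}$, $\;\mu=4+4\eta$ and $x\in I_\eta$;
\item[(ii)] $16^{3-L}\le\nu\le\frac12$ and $0\le x\le4p^2(1-\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[0,4]$, the inequality between the arithmetic and geometric means gives
\[
\frac1{\mu-x}\ge\frac1{\sqrt2}-\frac{\mu-x}8\ge\frac15+\frac x8\ge q(x).
\]
In both cases, Lemmas~\ref{lem:A1} and \ref{lem:A2} give $\mu-\Psi\ge16^{3-L}$. We distinguish three ranges of $x$.

For $-\eta\le x<0$, which occurs only in case (i), we have $\Psi\le0$ and thus
\[
s_\mu\le\frac{(1+\eta)^2}{4+4\eta}-\frac1{16}=\frac3{16}+\frac\eta4\le\frac{19}{100}-\frac\eta8\le q .
\]

For $0\le x\le7$ we have $\chi\ge\frac1{16}$, $0\le\phi\le1-\frac x{16}$ and $\mu-\Psi\ge\frac1{16}(8-x)^2$. Hence
\[
s_\mu(x)\le\frac{(16-x)^2}{16(8-x)^2}-\frac1{16}=\frac1{8-x}+\frac4{(8-x)^2}.
\]
The right-hand side is convex and increasing, with the values $\frac3{16}$, $\frac79$ and $5$ at $x=0,5,7$. On $[0,5]$ it therefore lies below $\frac{19}{100}+\frac x8$. On $[5,7]$ we use $q\ge T_4(3/2)^2/100=23.5^2/100>5$.

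For $x>7$ we have $|\phi|\le\frac35$ and $\chi\ge0$, so that
\[
s_\mu\le\frac9{25}\,16^{L-3}\le\frac{16^{L-1}}{400}\le\frac{T_{L-1}(5/2)^2}{100}\le q .
\]
\end{proof}

\end{document}
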